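\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Bounding the $\rho$-Capacity by H\"older's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Lov\'asz-type upper bound of Hu and Shayevitz on the $\rho$-capacity of a regular graph. The proof applies H\"older's inequality once to the rows of a Kronecker power, and yields a stronger bound. The same inequality gives their upper bound in terms of clique covers. We also give elementary proofs of the matching lower bound and of their formula for the packing point.
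\end{abstract}

\section{Introduction}
Shannon~\cite{Sh} showed that zero-error communication over a noisy channel is governed by the independent sets in the strong powers $G^n$ of a graph $G$. Lov\'asz~\cite{Lo} bounded the size of these sets by means of positive semidefinite matrices, which behave well under Kronecker products; see also~\cite{MRR,Sch}. Weinstein~\cite{We} studied zero-error communication with several receivers. When there are two receivers and one of them is noiseless, the objects to be counted are pairwise non-adjacent \emph{subsets} of $G^n$ of size $2^{\rho n}$. The exponential growth rate of their number is the \emph{$\rho$-capacity} $C_\rho(G)$, introduced by Hu and Shayevitz~\cite{HS}. Three results are central to their paper:
\begin{itemize}
\item A Lov\'asz-type upper bound for regular graphs~\cite[Theorem 4]{HS}. Its proof uses the multiplicativity of a quadratic program from~\cite{MRR}, counts adjacent pairs at each Hamming distance, splits the resulting sum at a threshold, and balances three exponents.
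\item Upper and lower bounds for arbitrary graphs in terms of R\'enyi entropy, which agree for disjoint unions of cliques~\cite[Theorem 2]{HS}. Their proof estimates two multinomial sums by solving two constrained entropy maximizations. The case of disjoint cliques is implicit in earlier work~\cite{Pi,We}.
\item A formula for the least $\rho$ at which the two rates add up to $\log|V(G)|$~\cite[Theorem 10]{HS}. Its proof analyzes the case of equality in the capacity region of the degraded broadcast channel.
\end{itemize}

We regard the first of these as the main theorem of~\cite{HS}, and we know of no other proof of it. Here we deduce it from a single chain of inequalities, with no counting of pairs and no asymptotic estimates. We also prove the other two results in full. No result of~\cite{HS} and no coding theorem is used.

The semidefinite part of our argument is Lov\'asz's, in the matrix form that is also used in~\cite{Sch,CDP}. Dalai~\cite{Da} earlier combined Lov\'asz's method with row sums of a Gram matrix, in order to bound error exponents. The step we add is to estimate each row sum by H\"older's inequality, using only the \emph{number} of its terms. Our lower bound uses the standard method of types, as do~\cite{We,HS}.

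Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:bounds} proves the matrix inequality, the bound for regular graphs, and the R\'enyi entropy bounds. Section~\ref{sec:structure} treats the packing point, and Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations and Background}
Throughout, $G=(V,E)$ is a simple graph with $m$ vertices, and logarithms are to base $2$. The strong power $G^n$ has vertex set $V^n$; two distinct words are adjacent if their letters are equal or adjacent in every coordinate. We write $\one$ and $J$ for the all-ones vector and matrix, $H$ for the Shannon entropy, and
$$D(p\,\|\,q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}.$$

For $0<\beta\le1$ let $\|x\|_{1/\beta}=(\sum_v|x(v)|^{1/\beta})^{\beta}$, and for $\beta=0$ let $\|x\|_{1/\beta}=\max_v|x(v)|$. These norms satisfy $\|x\otimes y\|_{1/\beta}=\|x\|_{1/\beta}\|y\|_{1/\beta}$. By H\"older's inequality, any $k$ entries of $x$ sum to at most $k^{1-\beta}\|x\|_{1/\beta}$.

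\subsection{$\rho$-Capacity}
An \emph{independent family} in a graph is a collection of disjoint nonempty vertex sets with no edge between any two of them. Let $\alpha_k(G)$ be the largest number of sets in an independent family whose members all have size at least $k$.

\begin{definition}[\cite{HS}]
For $0\le\rho\le\log m$, the \emph{$\rho$-capacity} of $G$ is
$$C_\rho(G)=\lim_{n\to\infty}\frac1n\log\alpha_{2^{\rho n}}(G^n).$$
The \emph{packing point} $\rho_*(G)$ is the least $\rho$ for which $C_\rho(G)=\log m-\rho$.
\end{definition}

The family $\{V^n\}$ shows that $\alpha_{2^{\rho n}}(G^n)\ge1$. Products of independent families are independent, so the limit exists by superadditivity. The value $C_0(G)$ is the Shannon capacity. We always assume $0\le\rho\le\log m$.

\section{Bounds on the $\rho$-Capacity}\label{sec:bounds}
\subsection{A Matrix Upper Bound}
\begin{lemma}\label{lem:matrix}
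Let $A$ be a real symmetric matrix indexed by $V$ such that $A-J$ is positive semidefinite and $A(u,v)=0$ for all distinct non-adjacent $u,v$. Let $\beta\in[0,1]$, and suppose that every row $x$ of $A$ has $\|x\|_{1/\beta}\le R$. Then
$$C_\rho(G)\le\log R-\beta\rho.$$
\end{lemma}
\begin{proof}
The matrix $A^{\otimes n}$ vanishes on distinct non-adjacent vertices of $G^n$, and its rows have norm at most $R^n$. Expanding $(J+(A-J))^{\otimes n}$ shows that $A^{\otimes n}-J^{\otimes n}$ is a sum of Kronecker products of positive semidefinite matrices, so it is positive semidefinite.

Take an independent family $V_1,\dots,V_N$ in $G^n$ with $N=\alpha_{2^{\rho n}}(G^n)$. Shrink each set to size $k=\lceil2^{\rho n}\rceil$, and let $S$ be their union. Then
$$
(Nk)^2\le\sum_{\bu,\bv\in S}A^{\otimes n}(\bu,\bv)
=\sum_{i=1}^N\sum_{\bu\in V_i}\sum_{\bv\in V_i}A^{\otimes n}(\bu,\bv)
\le Nk\cdot k^{1-\beta}R^n.
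$$
The three steps use semidefiniteness, independence of the family, and H\"older's inequality for the innermost sum. Hence $N\le R^nk^{-\beta}\le R^n2^{-\beta\rho n}$.
\end{proof}

\subsection{The Lov\'asz-Type Bound for Regular Graphs}
\begin{theorem}[{\cite[Theorem 4]{HS}}]\label{thm:regular}
Let $G$ be regular of degree $r\ge1$, with smallest adjacency eigenvalue $\mu$. Put $t=|\mu|$ and $q=r/(r+t)$. If
\begin{equation}\label{eq:range}
\frac12\log\frac{r+t}{t}<\rho<\log\frac{r+t}{t}+q\log t,
\end{equation}
then there is a unique $p\in(0,q)$ with
\begin{equation}\label{eq:p}
\rho=\log\frac{r+t}{t}+p\log t-\frac12D(p\,\|\,q),
\end{equation}
and
\begin{equation}\label{eq:HS}
C_\rho(G)\le\log m-\rho-\frac12D(p\,\|\,q).
\end{equation}
\end{theorem}
\begin{proof}
Let $B$ be the adjacency matrix. An edge gives a principal submatrix of $B$ with eigenvalue $-1$, so $t=-\mu\ge1$. Put $\theta=mt/(r+t)$ and $A=\theta(I+B/t)$. Then $A$ is positive semidefinite and $A\one=m\one$. The matrix $A-J$ annihilates $\one$ and agrees with $A$ on $\one^\perp$, so it is positive semidefinite too. The nonzero entries in a row of $A$ are one $\theta$ and $r$ copies of $\theta/t$. Lemma~\ref{lem:matrix} therefore gives $C_\rho(G)\le\log\theta$ for $\beta=0$, and
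\begin{equation}\label{eq:strong}
C_\rho(G)\le\log\theta+\beta\log\bigl(1+rt^{-1/\beta}\bigr)-\beta\rho\qquad\text{for }0<\beta\le1.
\end{equation}

It remains to choose $\beta$. The right side of~\eqref{eq:p} is continuous and strictly increasing in $p\in[0,q]$, and its end values are the two limits in~\eqref{eq:range}. So $p$ exists and is unique. By~\eqref{eq:p}, the claim~\eqref{eq:HS} reads
$$C_\rho(G)\le\log\theta-p\log t.$$
If $t=1$, this is the bound for $\beta=0$. If $t>1$, then $p<q$ gives $r(1-p)/p>t$, so some $\beta\in(0,1)$ satisfies $t^{1/\beta}=r(1-p)/p$. Since $D\ge0$,
$$
\rho\ge\log\frac{r+t}{t}+p\log t-D(p\,\|\,q)
=\log\frac1{1-p}+p\log\frac{r(1-p)}{p}
=\log\bigl(1+rt^{-1/\beta}\bigr)+\frac p\beta\log t.
$$
Substituting this into~\eqref{eq:strong} proves the claim.
\end{proof}

\begin{remark}{\rm
The bound~\eqref{eq:strong} holds for every $\rho$. When $t>1$ it is strictly better than~\eqref{eq:HS}, because the last step discarded $\frac\beta2D(p\,\|\,q)>0$. In fact, the same proof allows the factor $\frac12$ to be replaced by $1$ in both~\eqref{eq:p} and~\eqref{eq:HS}, and the lower limit in~\eqref{eq:range} then becomes $0$.
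}\end{remark}

\begin{example}{\rm
The pentagon has $r=2$, $t=(1+\sqrt5)/2$ and $\theta=\sqrt5$. At $\rho=1$ the bound~\eqref{eq:HS} is about $1.061$, while~\eqref{eq:strong} with $\beta=1/4$ is below $1.004$. For any $\rho>0$, a small enough $\beta$ in~\eqref{eq:strong} gives $C_\rho<\log\sqrt5$, which is the Shannon capacity of the pentagon~\cite{Lo}. In the terminology of~\cite{HS}, the free-lunch point of the pentagon is zero.
}\end{example}

\subsection{Bounds from Clique Covers and Independent Families}
Let $\cF=\{U_1,\dots,U_s\}$ be a family of disjoint vertex sets of sizes $m_1,\dots,m_s\ge1$, with total size $M$. Define
$$
Z(\beta)=\sum_{j=1}^sm_j^\beta,\qquad
P_\beta(j)=\frac{m_j^\beta}{Z(\beta)},\qquad
\ell(\beta)=\sum_{j=1}^sP_\beta(j)\log m_j,\qquad
\Lambda_\cF(\rho)=\min_{\beta\in[0,1]}\bigl(\log Z(\beta)-\beta\rho\bigr).
$$
The R\'enyi entropy $H_\beta$ of $Q=(m_1/M,\dots,m_s/M)$ satisfies $\log Z(\beta)=(1-\beta)H_\beta(Q)+\beta\log M$. Thus $\Lambda_\cF$ is the expression that appears in~\cite{HS}.

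\begin{theorem}[{\cite[Theorem 2]{HS}}]\label{thm:renyi}
If $\cF$ partitions $V$ into cliques, then $C_\rho(G)\le\Lambda_\cF(\rho)$. If $\cF$ is an independent family and $\rho\le\log M$, then $C_\rho(G)\ge\Lambda_\cF(\rho)$. In particular, both bounds are tight for the components of a disjoint union of cliques. The minimum is attained at $\beta=0$ if $\rho\le\ell(0)$, at $\beta=1$ if $\rho\ge\ell(1)$, and otherwise at the unique solution of $\ell(\beta)=\rho$.
\end{theorem}
\begin{proof}
The derivative of $\log Z(\beta)-\beta\rho$ is $\ell(\beta)-\rho$. Moreover, $\ell'(\beta)$ is $\ln2$ times the variance of $\log m_j$ under $P_\beta$, so $\ell$ is constant or strictly increasing. This proves the last sentence. Fix the minimizer $\beta$ described there, and abbreviate $Z(\beta),P_\beta,\ell(\beta)$ to $Z,P,\ell$. In each of the three cases,
\begin{equation}\label{eq:slack}
\max\{\rho-\ell,0\}=\beta(\rho-\ell).
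\end{equation}

For the upper bound, let $A$ equal $1/P(j)$ on each block $U_j\times U_j$, and $0$ elsewhere. If a vector $x$ has sum $y_j$ over $U_j$, then $x^TAx=\sum_jy_j^2/P(j)\ge(\sum_jy_j)^2=x^TJx$ by the Cauchy--Schwarz inequality. A row indexed by $U_j$ has norm $m_j^\beta/P(j)=Z$. Now apply Lemma~\ref{lem:matrix}.

For the lower bound, choose nonnegative integers $n_j=nP(j)+O(1)$ with sum $n$. The products $U_{j_1}\times\dots\times U_{j_n}$ in which each index $j$ occurs $n_j$ times form an independent family of $G^n$. By Stirling's formula there are $T=2^{nH(P)+o(n)}$ of them, all of size $b=2^{n\ell+O(1)}$. Merging them in groups of $g=\lceil2^{\rho n}/b\rceil$ gives
$$\alpha_{2^{\rho n}}(G^n)\ge\max\{1,\lfloor T/g\rfloor\}\ge T/(2g).$$
By~\eqref{eq:slack}, $g=2^{n\beta(\rho-\ell)+O(1)}$. Since $H(P)=\log Z-\beta\ell$, we obtain $C_\rho(G)\ge\log Z-\beta\rho$.
\end{proof}

\section{$\rho$-Capacity and Connected Components}\label{sec:structure}
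In this section $\cF$ is the family of connected components of $G$, and $m_j,Q,Z,\ell$ are defined from it as above. We show that for $\beta$ near $1$, the clique cover bound holds even when the components are not cliques. The proof is an induction on slices, a standard device for product graphs (see, e.g.,~\cite{Br}). Weinstein's treatment of a clique minus a clique~\cite{We} rests on a related power inequality.

\begin{lemma}\label{lem:tree}
Let $\beta\in(0,1]$ satisfy $m_j^\beta\ge m_j-1$ for all $j$. Then every independent family $\mathcal G$ of $G^n$ satisfies $\sum_{U\in\mathcal G}|U|^\beta\le Z(\beta)^n$. Consequently,
\begin{equation}\label{eq:components}
C_\rho(G)\le\log Z(\beta)-\beta\rho.
\end{equation}
\end{lemma}
\begin{proof}
Fix a spanning tree in each component. In a component of size $d\ge2$, give each tree edge the weight $d^\beta/(d-1)\ge1$. Give each isolated vertex the weight $1$. This defines weights $w_K$ on a collection of cliques $K$, with $\sum_Kw_K=Z(\beta)$. We claim that
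\begin{equation}\label{eq:tree}
\|x\|_{1/\beta}\le\sum_Kw_K\max_{v\in K}x(v)\qquad\text{for all }x:V\to[0,\infty).
\end{equation}
By the triangle inequality it suffices to treat one component, and isolated vertices are trivial. For a component of size $d\ge2$, root its tree at a vertex $z$ where $x$ is least. Write $x$ as the constant $x(z)$ plus a nonnegative remainder. The triangle inequality gives
$$\|x\|_{1/\beta}\le d^\beta x(z)+\sum_{v\ne z}\bigl(x(v)-x(z)\bigr)\le\frac{d^\beta}{d-1}\sum_{v\ne z}x(v).$$
Assigning each $v\ne z$ to the edge that joins it to its parent proves~\eqref{eq:tree}.

We now use induction on $n$, starting from the one-vertex graph $G^0$. For $U\subseteq V^n$ and $v\in V$, let $U_v=\{\by\in V^{n-1}:(v,\by)\in U\}$. Fix $K$, and choose from each $U\in\mathcal G$ a largest slice $U_v$ with $v\in K$. As $K$ is a clique, equal or adjacent words in two chosen slices would extend to equal or adjacent words in two different members of $\mathcal G$. So the nonempty chosen slices form an independent family of $G^{n-1}$. Applying~\eqref{eq:tree} to $x(v)=|U_v|^\beta$, and then the induction hypothesis, we get
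$$\sum_{U\in\mathcal G}|U|^\beta\le\sum_Kw_K\sum_{U\in\mathcal G}\max_{v\in K}|U_v|^\beta\le Z(\beta)\cdot Z(\beta)^{n-1}.$$
In particular $2^{\beta\rho n}\alpha_{2^{\rho n}}(G^n)\le Z(\beta)^n$, which gives~\eqref{eq:components}.
\end{proof}

\begin{theorem}[{\cite[Theorem 10]{HS}}]\label{thm:packing}
Every graph satisfies $\rho_*(G)=\log m-H(Q)$. In particular, $\rho_*(G)<\log m$ exactly when $G$ is disconnected.
\end{theorem}
\begin{proof}
Note that $\log m-H(Q)=\ell(1)$. The bound~\eqref{eq:components} holds for all $\beta\le1$ close enough to $1$. At $\beta=1$, its right side has value $\log m-\rho$ and derivative $\ell(1)-\rho$. If $\rho<\ell(1)$, a slightly smaller $\beta$ therefore gives $C_\rho(G)<\log m-\rho$. If $\rho\ge\ell(1)$, then Theorem~\ref{thm:renyi}, applied to the independent family of components, gives $C_\rho(G)\ge\log m-\rho$, so equality holds.
\end{proof}

\begin{remark}{\rm
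For a connected graph with $m\ge3$ vertices, \eqref{eq:components} gives
$$C_\rho(G)\le\frac{\log(m-1)}{\log m}\,(\log m-\rho).$$
By~\cite[Theorem 7]{We}, the star attains this bound for every $\rho$.
}\end{remark}

\section{Open Problems}\label{sec:open}
The $\rho$-capacity of the pentagon, asked for in~\cite{HS}, is not determined by these bounds. The proofs suggest two further questions.

\begin{problem}
Find an efficiently computable upper bound that contains both Lemma~\ref{lem:matrix} and Lemma~\ref{lem:tree} as special cases.
\end{problem}

\begin{problem}
For a given connected graph $G$, find the least $\beta$ such that $C_\rho(G)\le\beta(\log m-\rho)$ for all $\rho$.
\end{problem}

\end{document}
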